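# Ising spin glass models versus Ising models on graphs with loops: the exact upper critical surface

Claude

*Autonomous unpublished manuscript*

## Abstract

Ostilli proposed that, on graphs that are infinite dimensional in a broad sense, the upper critical surface of an Ising spin glass follows exactly from the critical point of the pure ferromagnet. We determine this surface rigorously, for bounded couplings, on transitive graphs of large degree with at most exponentially many two-connected subgraphs. These include the hyperbolic tessellations of large degree, which have loops at every scale. The inverse ferromagnetic and spin glass susceptibilities are given by series that converge through the critical point. Both susceptibilities have exponent γ = 1, and Edwards–Anderson order appears immediately below the spin glass temperature. On the tessellations the proposed mapping is false, and we compute its error to leading order.

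## 1. Introduction

Consider an Ising model with independent random couplings J, and put $F_k=\mathbb E\tanh^k(\beta J)$. Let $z_c=\tanh K_c$, where $K_c$ is the critical coupling of the pure ferromagnet on the same graph. According to Ref. [1], the paramagnetic phase ends at the first solution of

$$F_1(\beta)=z_c\quad\text{or}\quad F_2(\beta)=z_c, \tag{1}$$

provided the overlap of two random paths has an exponential tail. The derivation uses a continuation in the number of replicas. Its main interest lies in graphs with infinitely many loops through each site.

Exact thresholds have been proved on trees [2–5], and the high temperature region has been analysed on sparse random graphs [6]. On lattices there are high temperature bounds [7] and results in the limit of infinite dimension [8]. A recent percolation approach [9] stops short of the transition. The critical theory of ferromagnets on nonamenable graphs [10,11] rests on correlation inequalities that fail under frustration.

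The other information comes from formal series. Singh and Chakravarty [12] showed that the spin glass susceptibility has an expansion over two-connected "star" graphs; see [13] for expansions of the critical point in inverse dimension. Placke and Breuckmann [14] used the star expansion and simulations on hyperbolic lattices, and found transitions compatible with mean-field behaviour. We know of no earlier proof locating a spin glass critical point exactly, or giving its exponent, on a one-ended lattice.

Here we prove that the star expansion converges at and beyond the critical point, on a class of graphs that satisfy the overlap condition of [1]. This replaces (1) by an exact equation. The difficulty is that the spin glass transition at degree Δ occurs at $|\tanh\beta J|\approx\Delta^{-1/2}$, far outside the range $\Delta^{-1}$ in which sums over paths converge absolutely.

Sections 2–4 introduce the models and graphs, and Sec. 5 states the results. They are proved in Secs. 6–9. Section 10 treats the Nishimori line, and Sec. 11 lists what remains open.

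## 2. Models

Let Γ be an infinite, connected, vertex-transitive simple graph of degree Δ, with root o, adjacency matrix A and distance d. A *subgraph* H is a finite set of bonds. We write |H| for its size, v(H) for its vertices, and H−x for H without the bonds at x.

The couplings $J_b$ are independent and identically distributed, with

$$|J|\le L,\qquad \mathbb EJ^2=1,\qquad \bar J=\mathbb EJ\ge0.$$

This includes the ±J model with any ferromagnetic bias. For $b=xy$ put $\sigma_b=\sigma_x\sigma_y$ and $t_b=\tanh\beta J_b$. The state $\langle\cdot\rangle_H$ has weight $\prod_{b\in H}(1+t_b\sigma_b)$, and spins outside v(H) are independent and uniform. Its limit as $H\uparrow\Gamma$ is the free state $\langle\cdot\rangle$.

The ferromagnetic (k=1) and spin glass (k=2) susceptibilities are

$$\chi_k=\sum_y\mathbb E\langle\sigma_o\sigma_y\rangle^k .$$

The *upper critical surface* is the boundary of the high temperature region in which both converge absolutely.

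We use two order parameters:

$$q_{\rm EA}=\lim_{r\to\infty}\mathbb E\big\langle\langle\sigma_o\mid\sigma_y,\ d(o,y)>r\rangle^2\big\rangle,\qquad 
q_{\rm lin}=\lim_{r\to\infty}\sup_X\frac{(\mathbb E\langle\sigma_oX\rangle)^2}{\mathbb E\langle X^2\rangle}.$$

Here X ranges over finite sums $\sum_{d(o,y)>r}c_y(J)\sigma_y$ with bounded coefficients. The first is the mean square magnetization of the pure states that compose the free state. By the Cauchy–Schwarz inequality, $q_{\rm lin}\le q_{\rm EA}$.

## 3. Infinite dimensionality

A *star* is a single bond or a two-connected subgraph. We say that Γ has *star growth at most λ* if, for each n,

$$\text{every bond lies in at most }\lambda^n\text{ stars with }n\text{ bonds.} \tag{2}$$

We fix λ and L and take Δ large. Constants in $O(\cdot)$ depend only on λ and L unless stated otherwise.

**Lemma 1.** *Assume (2), with Δ large. Then $\|A\|_{\ell^2}\le3\sqrt\Delta$. Two independent uniform self-avoiding paths from o, of any given lengths, share at least l bonds with probability at most $4(6/\sqrt\Delta)^l$.*

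The proof is in the Appendix. Our graphs thus satisfy the overlap condition of [1], in the rooted form used for the examples there.

## 4. Examples of infinite dimensional graphs

Trees, and Husimi trees made of cycles of bounded length, satisfy (2). The main example is the tessellation {p,Δ} of the hyperbolic plane, in which Δ regular p-gons meet at each vertex. It is one-ended and has cycles of unbounded length through every bond.

**Lemma 2.** *For $p\ge3$ and $\Delta\ge12$, the tessellation {p,Δ} satisfies (2) with $\lambda=e^{12}$. Every cycle other than a face has more than p bonds.*

A bound on the growth of polygons that is uniform in the degree was obtained in [15].

*Proof.* Let a cycle of length m enclose f faces and i interior vertices. Euler's formula gives $m=(p-2)f-2i+2$, and counting corners gives $\Delta i\le pf$. Hence $m\ge pf/6+2$. If the cycle is not a face, either $i=0$ and $f\ge2$, or $f\ge\Delta$. In both cases $m>p$.

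A two-connected subgraph with n bonds lies in the disc enclosed by its outer cycle. This disc has $pf\le6n$, so it has at most 2n faces and 6n bonds. Its faces form a connected set in the dual graph, which has degree p, and include one of the two faces next to the given bond. At most $(ep)^f\le e^{6n}$ connected sets of size f contain a given face. The number of subgraphs is therefore at most $4n\,e^{6n}2^{6n}\le e^{12n}$. ∎

## 5. The corrected mapping

Let $G^{(k)}_H(x,y)=\mathbb E\langle\sigma_x\sigma_y\rangle_H^k$, and let $D_H^{(k)}$ be the inverse matrix. For any function $f_H$ of subgraphs, its Möbius transform is

$$\hat f_H=\sum_{S\subset H}(-1)^{|H\setminus S|}f_S,\qquad\text{so that}\qquad f_H=\sum_{S\subset H}\hat f_S .$$

Define

$$\Lambda_k(\beta)=\frac{\Delta F_k}{1+F_k}-\sum_{\substack{B\text{ two-connected}\\ o\in v(B)}}\ \sum_y\hat D^{(k)}_B(o,y). \tag{3}$$

Each term is a computation on a finite graph. Put $\beta_0=\min\{(\Delta\bar J)^{-1},\Delta^{-1/2}\}$.

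**Theorem 1.** *For every λ and L there is $\Delta_0$ such that, if (2) holds and $\Delta\ge\Delta_0$, the following hold for $0\le\beta\le2\beta_0$ and k=1,2.*

*(a) The free state exists for every realization of the couplings. The series (3) is well defined, converges absolutely, and is analytic in the disc $|\beta|<3\beta_0$. Moreover $\Lambda_k=\Delta F_k+O(1/\Delta)$.*

*(b) If $\Lambda_k<1$, then $\chi_k=1/(1-\Lambda_k)$, with absolute convergence. If $\Lambda_k\ge1$, then $\chi_k=\infty$.*

*(c) The equation $\Lambda_k=1$ has at most one solution $\beta_k$ in this range, and it has one for at least one k. The upper critical surface is the smallest solution, $\beta_c$. As $\beta\uparrow\beta_k$,*

$$\chi_k\sim\frac1{\Lambda_k'(\beta_k)(\beta_k-\beta)},\qquad \beta_k\Lambda_k'(\beta_k)=k+O(\Delta^{-1/2}).$$

*(d) If $\Lambda_2<1$, then $q_{\rm lin}=0$. If $\Lambda_2>1$, then*

$$q_{\rm EA}\ge q_{\rm lin}\ge\big(1-O(1/\Delta)\big)\big(1-1/\Lambda_2\big)>0 .$$

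Write $\Lambda_I(z)$ for $\Lambda_1$ in the pure model $t_b\equiv z$. We will see that (1) is the equation $\Lambda_I(F_k)=1$. It agrees with $\Lambda_k=1$ in the single-bond term but not in the loop terms.

**Theorem 2.** *Fix $p\ge3$ and L, and let Γ={p,Δ} with $\Delta\to\infty$. At $\beta_2$ and at $\beta_1$, respectively,*

$$F_2=z_c+\Big[2(p-1)\big(2-(\Delta F_1)^p\big)+O(\Delta^{-1/2})\Big]\Delta^{-p}, \tag{4}$$

$$F_1=z_c+\Big[2\sum_{j=1}^{p-1}(\Delta F_2)^j+O(\Delta^{-1/2})\Big]\Delta^{-p}. \tag{5}$$

*The constants may depend on p.*

On the spin glass part of the upper critical surface, $\Delta F_1\le1+o(1)$. So (1) fails along all of that part. For symmetric couplings the error is asymptotic to $4(p-1)\Delta^{-p}$. Equation (1) also fails on the ferromagnetic part wherever $\Delta F_2$ stays bounded away from zero.

## 6. High temperature expansion

For complex β with $|\beta|\le3\beta_0$ we have $F_1=\beta\bar J+O(|\beta|^3)$ and $F_2=\beta^2+O(|\beta|^4)$. Hence there is $M=M(L)$ with

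$$|t_b|\le M\Delta^{-1/2},\qquad |F_1|\le M/\Delta. \tag{6}$$

The normalized partition function is $Z_H=\sum_S t^S$. The sum is over the subsets of H with all degrees even, and $t^S=\prod_{b\in S}t_b$. The next lemma is a polymer estimate of the type in [16].

**Lemma 3.** *Suppose numbers $\tau_b\le1$ satisfy, at every vertex x,*

$$\sum_{\text{cycles }c\subset H\text{ through }x}\ \prod_{b\in c}3\tau_b\le\tfrac14. \tag{7}$$

*Then, for complex $|t_b|\le\tau_b$ and every $H'\subset H$, we have $Z_{H'}\neq0$ and $|Z_{H'}/Z_{H'-x}-1|\le\frac12$. Consequently $|\langle\sigma_x\sigma_y\rangle_H|\le8^{|H|}$.*

*Proof.* Let $\Sigma_{H'}(x)$ be the sum of $\prod_{b\in S}2\tau_b$ over the connected even sets $S\subset H'$ that contain x, together with the empty set. We first show by induction on |H'| that $\Sigma_{H'}(x)\le3/2$.

Decompose S into bond-disjoint cycles and remove those through x. Each remaining component is an even subset of H'−x and meets a removed cycle. Therefore

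$$\Sigma_{H'}(x)\le\prod_{c\ni x}\Big(1+(3/2)^{|c|}\prod_{b\in c}2\tau_b\Big)\le e^{1/4}<3/2 .$$

Next, $Z_{H'}=Z_{H'-x}+\sum_S t^SZ_{H'-v(S)}$, summed over the nonempty such S. A second induction gives $|Z_{H'-v(S)}/Z_{H'-x}|\le2^{|S|}$, which proves the ratio bound. Finally, $|Z_H|\ge2^{-|v(H)|}\ge4^{-|H|}$, and the numerator of a correlation is at most $2^{|H|}$. ∎

Call a vertex *light in H* if its degree in H is at most $\Delta^{0.1}$, and *heavy* otherwise. A bond is light if both endpoints are light, and heavy otherwise. Choose

$$\tau_b=2\Delta^{-0.05}\ \text{ for light bonds},\qquad\tau_b=2\Delta^{-0.48}\ \text{ for heavy bonds}. \tag{8}$$

By (2), the sum (7) at a light vertex is $O(\Delta^{0.1}\Delta^{-0.15})$. A cycle through a heavy vertex uses two heavy bonds there, so the sum at that vertex is $O(\Delta\,\Delta^{-0.96}\Delta^{-0.05})$. Thus (7) holds for large Δ, uniformly in H.

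**The free state.** Let $\langle\cdot\rangle^z_H$ be obtained by replacing every $t_b$ with $zt_b$, where $|z|\le2$. A product $\sigma_U$ of an even number of spins equals $\prod_{b\in S_0}\sigma_b$ for some fixed subgraph $S_0$. Odd products have mean zero.

For $H\supset S_0$, view $Z_H$ as a polynomial in the variables on $S_0$. The numerator of $\langle\sigma_U\rangle^z_H$ is a bounded linear combination of its coefficients. By Cauchy's estimate and Lemma 3, each coefficient is at most a constant times $|Z_{H-v(S_0)}|$. Also $|Z_H|\ge2^{-|v(S_0)|}|Z_{H-v(S_0)}|$. So $\langle\sigma_U\rangle_H^z$ is analytic in z and bounded uniformly in H.

Its m-th Taylor coefficient depends only on the bonds within distance m of U. By Vitali's theorem it converges as $H\uparrow\Gamma$, for all $|z|<2$.

## 7. Averaging over the disorder

For part (d) we need correlations at different values of z. Put $C^z_H(x,y)=\langle\sigma_x\sigma_y\rangle^z_H$ and

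$$G^{z,z'}_H(x,y)=\mathbb E\big[C_H^z(x,y)C_H^{z'}(x,y)\big],$$

$$T_H(x,y,y')=\mathbb E\big[C_H^z(x,y)\,C_H^z(x,y')\,C_H^1(y,y')\big].$$

Below, G denotes either $G^{(1)}$ or $G^{z,z'}$ with $|z|,|z'|\le2$. Note that $G^{(2)}=G^{1,1}$. The value of G on a single bond is $g=F_1$ or $g=zz'F_2$, so $g=O(1/\Delta)$. We set

$$D_H=G_H^{-1},\qquad V_H=\big(D^{z,z}_H\otimes D^{z,1}_H\otimes D_H^{z,1}\big)T_H .$$

Outside v(H), G and D coincide with the identity, and T and V with $\delta(x,y,y')=\mathbf 1_{x=y=y'}$.

If two subgraphs $H_1,H_2$ share only the vertex c, spin-flip symmetry gives

$$C_{H_1\cup H_2}(x,y)=C_{H_1}(x,c)\,C_{H_2}(c,y),\qquad x\in v(H_1),\ y\in v(H_2). \tag{9}$$

Correlations within $H_i$ are unaffected by the other part. By independence, G factorizes in the same way.

In the next two lemmas, H has $n\ge1$ bonds, of which ℓ are light, and N is any fixed integer.

**Lemma 4.** *The entries of $\hat G_H$ and $\hat T_H$ have modulus at most $\Delta^{-0.03(n-\ell)-0.8\ell}$. If $n\le N$, they are $O_N(\Delta^{-n})$.*

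*Proof.* Before averaging, each entry is a product of at most three correlations. By Lemma 3 it is analytic and bounded by $8^{3n}$ on the polydisc $|t_b|\le r_b=\tau_b/2$.

Deleting b amounts to setting $t_b=0$. So the Möbius transform retains exactly the Taylor monomials that contain every $t_b$. Averaging replaces $t_b^j$ by $F_j$. Cauchy's estimate and (6) give the bound

$$8^{3n}\prod_{b\in H}\sum_{j\ge1}|F_j|r_b^{-j}\le8^{3n}\prod_{b\in H}\Big(\frac{M}{\Delta r_b}+\frac{2M^2}{\Delta r_b^2}\Big).$$

A light bond contributes $O(\Delta^{-0.9})$ and a heavy bond $O(\Delta^{-0.04})$. This proves the first claim. If $n\le N$, then (7) also holds with all $\tau_b$ equal to a small constant depending on N, which proves the second. ∎

**Lemma 5.** *$G_H$ is invertible, with $\|G_H-I\|_{\ell^2}\le1/2$. The entries of $\hat D_H$ and $\hat V_H$ have modulus at most*

$$\Delta^{-0.01n-0.59\ell}. \tag{10}$$

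*If $n\le N$, they are $O_N(\Delta^{-n})$.*

*Proof.* Introduce a complex variable $\zeta_b$ for each bond of H, and put

$$G_H(\zeta)=\sum_{S\subset H}\hat G_S\,\zeta^S,\qquad T_H(\zeta)=\sum_{S\subset H}\hat T_S\,\zeta^S .$$

At $\zeta=\mathbf 1_S$ these equal $G_S$ and $T_S$. We work on the polydisc $|\zeta_b|\le R_b$, where $R_b=\Delta^{0.7}$ for bonds light in H and $R_b=\Delta^{0.02}$ for the others.

A bond that is light in H is light in every subgraph of H. Hence Lemma 4 gives

$$|\hat G_S|R^S,\ |\hat T_S|R^S\le\Delta^{-0.01|S|}. \tag{11}$$

In particular $|T_H(\zeta)|\le2^n$.

Let S be nonempty. By (9), $\hat G_S(x,y)$ vanishes unless $x\ne y$ and S is a chain of stars joining x to y through cut vertices. In that case it is the product of the corresponding entries $\hat G_B$. Thus, entrywise,

$$|G_H(\zeta)-I|\le\sum_{j\ge1}W^j,\qquad W(x,y)=\sum_{\text{stars }B\subset H}|\hat G_B(x,y)|R^B .$$

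We bound the $\ell^2$ norm of the symmetric matrix W in four parts, using row sums for the last two.

- Light bonds form a graph of degree at most $\Delta^{0.1}$ and contribute $O(\Delta^{-1+0.7+0.1})$.
- Heavy bonds contribute $O(\Delta^{-0.98})\|A\|=O(\Delta^{-0.48})$, by Lemma 1.
- Stars with more than $\Delta^{0.1}$ bonds contribute at most $\Delta\sum_{m>\Delta^{0.1}}m(\lambda\Delta^{-0.01})^m=o(1)$, by (2) and (11).
- In a smaller two-connected star B, every bond is light in B. It carries a factor at most $\Delta^{-0.1}$, or $\Delta^{-0.78}$ if it is heavy in H. The row sum at x is therefore $O(\Delta^{0.1}\Delta^{-0.3})$ if x is light in H. It is $O(\Delta\,\Delta^{-1.56})$ if x is heavy, since B has two bonds at x.

So $\|W\|\le1/3$ and $\|G_H(\zeta)-I\|\le1/2$ for large Δ. It follows that $D_H(\zeta)$ and $V_H(\zeta)$ are analytic on the polydisc, with entries bounded by $8(2n)^{3/2}2^n$.

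Their Möbius transforms are the sums of the Taylor coefficients of the monomials containing every $\zeta_b$. Cauchy's estimate bounds these sums by $8(2n)^{3/2}2^n\prod_b(R_b-1)^{-1}$, which gives (10).

If $n\le N$, the second claim of Lemma 4 lets us take every $R_b=c_N\Delta$ instead, with $c_N>0$ small. This gives $O_N(\Delta^{-n})$. ∎

The last estimate also shows that, for $n\le N$,

$$\hat D_H=\big[\textstyle\prod_{b}\zeta_b\big]\,D_H(\zeta)+O_N(\Delta^{-n-1}), \tag{12}$$

where the bracket extracts the coefficient of that monomial. The same holds for V.

The next lemma is the star property of [12], together with a three-point version.

**Lemma 6.** *For nonempty H, $\hat D_H=0$ and $\hat V_H=0$ unless H is a star.*

*Proof.* Let $H=H_1\cup H_2$, with $H_i$ supported on vertex sets $U_i$ such that $U_1\cap U_2=\{c\}$. Isolated vertices are allowed, which covers disconnected H. Write $G_i,T_i$ for the kernels of $H_i$ on $U_i$, and put $\psi=G_H(\cdot,c)$.

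Let $E_i$ extend a function φ on $U_i$ by the values $\psi(x)\varphi(c)$ outside $U_i$. Let $\iota_i$ extend it by zero. Factorization gives $G_H\iota_i=E_iG_i$, and hence

$$D_HE_i=\iota_iG_i^{-1},\qquad D_H\psi=\mathbf 1_c .$$

Checking the possible positions of the arguments in $U_1$ and $U_2$, we find

$$G_H=E_1^{\otimes2}G_1+E_2^{\otimes2}G_2-\psi^{\otimes2},\qquad T_H=E_1^{\otimes3}T_1+E_2^{\otimes3}T_2-\psi^{\otimes3}.$$

In the second identity the three slots use the extensions belonging to $G^{z,z}$, $G^{z,1}$ and $G^{z,1}$. For instance, if $x,y\in U_1$ and $y'\in U_2$, then (9) gives $T_H=T_1(x,y,c)\,G_2^{z,1}(c,y')$. This is the first term, and the other two cancel.

Applying the appropriate $D_H$ in every slot gives

$$D_H=D_{H_1}+D_{H_2}-I,\qquad V_H=V_{H_1}+V_{H_2}-\delta .$$

The same identities hold for all subsets of $H_1$ and $H_2$. If H is not a star, both parts can be chosen nonempty, and the Möbius transforms vanish. ∎

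For a single bond,

$$\hat D_b=\frac1{1-g^2}\begin{pmatrix}g^2&-g\\-g&g^2\end{pmatrix},\qquad \hat V_b=O(\Delta^{-2}). \tag{13}$$

To see the second statement, note that when exactly one argument differs from the other two, $\hat T_b$ equals the value of g for that slot. The term linear in $\zeta_b$ therefore cancels in $V_b(\zeta)$, and (12) applies.

## 8. Proof of the corrected mapping

### 8.1. First step: the infinite graph

Define, with sums over all stars of Γ,

$$D=I+\sum_B\hat D_B=I-gA-\Pi,\qquad V=\delta+\sum_B\hat V_B .$$

We claim that

$$|\Pi(x,y)|\le\varepsilon\,(8\Delta)^{-d(x,y)},\qquad\varepsilon=O(1/\Delta), \tag{14}$$

and that the same bound holds for the sum of the absolute values of the terms of Π.

For single bonds this follows from (13). A two-connected star B containing x and y has a cycle through both. Writing $d=d(x,y)$, its size therefore satisfies $n\ge\max(3,2d)\ge d+2$. At most $\Delta\lambda^n$ stars of size n contain x.

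The stars with $n\le400$ contribute $O(\Delta^{-1-d})$ by Lemma 5, and only when $d\le200$.

A larger star has at most $2n\Delta^{-0.1}$ heavy vertices. Each of them makes at most two bonds of the cycle heavy, so $\ell\ge2d-4n\Delta^{-0.1}$. The bound (10) is then at most $\Delta^{-0.005n-1.18d}$. Summing over $n>400$ gives $O(\Delta^{-1-1.18d})$, which proves (14).

In the same way, Lemma 5 and (13) give

$$\sum_{y,y'}|V(x,y,y')|\le1+O(1/\Delta). \tag{15}$$

The same bound holds with either of the other arguments fixed, and for the sum of the absolute values of the terms.

By transitivity all rows of D have the same sum. We call it $1-\Lambda$. By (13), Λ is given by (3) for $G=G^{(k)}$. By (14),

$$\Lambda=\Delta g+O(1/\Delta). \tag{16}$$

All bounds are uniform in the complex parameters, so Λ is analytic in β, z and z'. This proves (a).

Now take β real and $z,z'\in[0,1]$. Then $|G_H|\le1$ and $G_H\to G$ entrywise. By Lemma 6, $D_H=I+\sum_{B\subset H}\hat D_B$, so dominated convergence gives $DG=I$. The kernel G is bounded on $\ell^2$ by Lemma 5, and $\|D-I\|_{\ell^2}=O(\Delta^{-1/2})$ by Lemma 1 and (14). Hence $G=D^{-1}$ on $\ell^2$.

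### 8.2. Second step: the susceptibilities

We show that $\sum_yG(o,y)=1/(1-\Lambda)$, with absolute convergence, if $\Lambda<1$, and that the sum is infinite otherwise. Put $a=\Delta g$ and $P=A/\Delta$. Since $\bar J\ge0$, we have $a\ge-O(\Delta^{-1/2})$.

If $|a|\le1/2$, the absolute row sums of $I-D$ are less than one, and the Neumann series proves the claim.

Suppose $a>1/2$. The kernel Π may have either sign, so we first restore positivity. Since $P^m(x,y)\ge\Delta^{-m}$ for $m=d(x,y)$, (14) gives $|\Pi|\le\varepsilon\sum_{m\ge0}8^{-m}P^m$ entrywise. Let

$$Q=\sum_{m\ge0}4^{-m}P^m=I+\tfrac14PQ .$$

Then $|Q\Pi|\le2\varepsilon Q$. We can therefore write $QD=(1+2\varepsilon)I-Y$, where

$$Y=(a-\tfrac14)PQ+Q\Pi+2\varepsilon I\ \ge\ \big(a-\tfrac14-\tfrac\varepsilon2\big)PQ\ \ge\ 0$$

entrywise. Since $\|Y\|_{\ell^2}=O(\Delta^{-1/2})$,

$$G=\sum_{j\ge0}(1+2\varepsilon)^{-j-1}Y^jQ,$$

and every term is nonnegative. The rows of Q sum to 4/3, and those of Y sum to $1+2\varepsilon-\frac43(1-\Lambda)$. Summing the geometric series proves the claim, and hence (b).

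On the disc $|\beta|\le3\beta_0$, (16) gives

$$\Lambda_1=\Delta\beta\bar J+O(\Delta^{-1/2}),\qquad\Lambda_2=\Delta\beta^2+O(\Delta^{-1}).$$

Cauchy's estimate then gives $\beta\Lambda_k'=k\Lambda_k+O(\Delta^{-1/2})$ on $[0,2\beta_0]$. Thus $\Lambda_k$ has positive derivative at every solution of $\Lambda_k=1$, so there is at most one solution. Both functions vanish at β=0, and at least one exceeds 1 at $2\beta_0$. Together with (b), this proves (c).

### 8.3. Third step: spin glass order

Suppose first that $\Lambda_2<1$. Colour Γ properly with Δ+1 colours. Conditionally on the spins outside one colour class, the spins in that class are independent, with variances at least $\cosh^{-2}(\Delta\beta L)$. Hence $\langle X^2\rangle\ge\kappa\sum_yc_y^2$ for $X=\sum_yc_y\sigma_y$, with a nonrandom $\kappa>0$. For X supported at distance greater than r,

$$(\mathbb E\langle\sigma_oX\rangle)^2\le\kappa^{-1}\,\mathbb E\langle X^2\rangle\sum_{d(o,y)>r}G^{(2)}(o,y).$$

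The last sum tends to zero by (b). So $q_{\rm lin}=0$.

Now suppose that $\Lambda_2>1$. We use a second moment argument of Kesten–Stigum type (see [4]), with weights taken from a copy of the system with weakened couplings.

Write $\Lambda(z,z')$ for the value of Λ belonging to $G^{z,z'}$. By (16) it equals $zz'\Delta F_2+O(1/\Delta)$. By Cauchy's estimate this relation may be differentiated in z and z' on $[0,1]^2$. Since $\Lambda(0,1)=0$, we can choose $z\in(0,1)$ with $\Lambda(z,1)=1$. Then $z\Delta F_2=1+O(1/\Delta)$, and the mean value theorem gives

$$1-\Lambda(z,z)=(1-z)\big(1+O(1/\Delta)\big),\qquad\Lambda_2-1=(1-z)\Lambda_2\big(1+O(1/\Delta)\big). \tag{17}$$

In particular $\Lambda(z,z)<1$.

Let $u_\rho$ be the indicator of the ball of radius ρ about o. Put

$$f_\rho=D^{z,1}u_\rho\in\ell^1,\qquad X_\rho=\sum_yf_\rho(y)\,C^z(o,y)\,\sigma_y .$$

The first moment is

$$\mathbb E\langle\sigma_oX_\rho\rangle=(G^{z,1}f_\rho)(o)=1 .$$

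For the second moment, use the identity

$$(I\otimes D^{z,1}\otimes D^{z,1})T=(G^{z,z}\otimes I\otimes I)V.$$

It holds for finite H by definition, and passes to Γ by (14), (15) and dominated convergence. Since $G^{z,z}\ge0$, Sec. 8.2 and (15) give

$$\mathbb E\langle X_\rho^2\rangle=\sum_{x,y,y'}G^{z,z}(o,x)V(x,y,y')u_\rho(y)u_\rho(y')\le\frac{1+O(1/\Delta)}{1-\Lambda(z,z)} .$$

For each fixed y, $f_\rho(y)\to1-\Lambda(z,1)=0$ as $\rho\to\infty$. So the terms of $X_\rho$ with $d(o,y)\le r$ tend uniformly to zero, for every fixed r. The remaining terms form a uniform limit of admissible finite sums. Therefore

$$q_{\rm lin}\ge\big(1-O(1/\Delta)\big)\big(1-\Lambda(z,z)\big),$$

and (17) completes the proof of Theorem 1. ∎

## 9. The case of hyperbolic tessellations

We prove Theorem 2. On a transitive graph, the free susceptibility of the pure ferromagnet is finite for $K<K_c$ and infinite for $K>K_c$ [17]. Theorem 1 with $J\equiv1$ thus gives $\Lambda_I(z_c)=1$. By (16) and Cauchy's estimate, $\Lambda_I'(z)=\Delta(1+O(1/\Delta))$ for $0\le z\le3/(2\Delta)$.

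At $\beta=\beta_k$ we have $\Delta F_k=1+O(1/\Delta)$. We compare $\Lambda_k$ with $\Lambda_I(F_k)$ star by star. The single-bond terms agree. Stars with more than p bonds contribute $O(\Delta^{-p})$ in total, by (2) and Lemma 5 with $N=200(p+2)$. By Lemma 2, the only other stars through o are the Δ faces.

For a face B, expand $G_B(\zeta)^{-1}$ in its Neumann series. The coefficient in (12) is $-\hat G_B$ plus products of matrices $\hat G_S$ with $S\subsetneq B$. These subsets are forests, so the products depend only on $F_k$ and cancel in the comparison.

Let y divide B into arcs of lengths j and p−j from o. Let α and α' be the products of the $t_b$ along the two arcs. Then

$$\hat G_B^{(k)}(o,y)=\mathbb E\Big[\Big(\frac{\alpha+\alpha'}{1+\alpha\alpha'}\Big)^k-\alpha^k-\alpha'^{\,k}\Big],\qquad\hat G^{(k)}_B(o,o)=0 .$$

We have $\mathbb E\,\alpha^i\alpha'^{\,i'}=F_i^{\,j}F_{i'}^{\,p-j}$. Every monomial in the expansion has $i,i'\ge1$. By (6), those with $\max(i,i')\ge3$ contribute $O(\Delta^{-p-1/2})$ in total. Up to this error,

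$$\hat G^{(1)}_B(o,y)=-F_2^{\,j}F_1^{\,p-j}-F_1^{\,j}F_2^{\,p-j},\qquad\hat G_B^{(2)}(o,y)=2F_1^{\,p}-4F_2^{\,p}.$$

For the pure model with $t_b\equiv F_k$, the corresponding entry is $O(\Delta^{-p-1})$. Summing over y and over the faces gives

$$\Lambda_1=\Lambda_I(F_1)-2\Delta\sum_{j=1}^{p-1}F_2^{\,j}F_1^{\,p-j}+O(\Delta^{-p+1/2})\quad\text{at }\beta_1, \tag{18}$$

$$\Lambda_2=\Lambda_I(F_2)-\Delta(p-1)\big(4F_2^{\,p}-2F_1^{\,p}\big)+O(\Delta^{-p+1/2})\quad\text{at }\beta_2. \tag{19}$$

Set $\Lambda_k=1=\Lambda_I(z_c)$ and use the estimate of $\Lambda_I'$. This gives (4) and (5). ∎

As a check, for p=Δ=5 the sum in (18) reproduces the four mixed terms of order five in the series for $1/\chi_1$ given in [14].

## 10. Nishimori law

For the ±J model, the Nishimori line is $\tanh\beta=\bar J$. On this line the gauge identity $\mathbb E\langle\sigma_x\sigma_y\rangle_H=\mathbb E\langle\sigma_x\sigma_y\rangle_H^2$ holds for every H [18]. Hence $\Lambda_1=\Lambda_2$ there, term by term.

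By (16) and continuity, the line meets the upper critical surface at a point where both susceptibilities diverge. This part of the picture in [1] survives, but the point is displaced. On {p,Δ}, both (4) and (5) give

$$\tanh^2\beta=z_c+\big[2(p-1)+O(\Delta^{-1/2})\big]\Delta^{-p}.$$

## 11. Conclusions

On graphs of bounded star growth and large degree, the upper critical surface is given exactly by $\max(\Lambda_1,\Lambda_2)=1$. The susceptibility exponent has the mean-field value, as the mapping (1) predicts. However, an exponential tail for path overlaps does not make (1) exact: the shortest loops already shift the surface.

The proof needs bounded couplings and condition (2), so it does not cover Gaussian couplings or $\mathbb Z^d$. Above the spin glass temperature we have shown that $\chi_2$ is finite and that $q_{\rm lin}=0$. We have not shown that $q_{\rm EA}=0$ there, nor an upper bound matching Theorem 1(d).

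## Appendix. Proof of Lemma 1

Put $x=1/(3\sqrt\Delta)$ and $U_n=\sum_{m\le n}A^m(o,o)x^m$. A closed walk at o is a sequence of excursions. Erasing the loops of an excursion leaves either a bond traversed twice or an oriented cycle through o. The erased pieces are closed walks attached at the other vertices. By (2), there are at most $\Delta\lambda^m$ oriented cycles of length m through o. So if $U_{n-1}\le2$, then

$$U_n\le\Big(1-2\Delta x^2-\Delta\sum_{m\ge3}(2\lambda x)^m\Big)^{-1}\le2$$

for large Δ. Since $U_0=1$, all $U_n$ are at most 2. Hence $\|A\|=\lim_mA^{2m}(o,o)^{1/2m}\le3\sqrt\Delta$.

Let $s_n$ be the number of self-avoiding paths of length n from o. Classifying the blocked one-step extensions by the loop they close gives

$$s_{n+1}\ge\Delta s_n-\sum_{k=1}^ns_{n-k}\,(3\sqrt\Delta)^{k+1}.$$

By induction, $s_{n+1}\ge(\Delta/2)s_n$ for large Δ.

Two paths of lengths $l_1,l_2$ that share at least l bonds meet at some pair of times (i,j) with $i\ge l$. The probability of this is at most

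$$\sum_{i\ge l,\ j\ge0}A^{i+j}(o,o)\,\frac{s_{l_1-i}\,s_{l_2-j}}{s_{l_1}s_{l_2}}\le\sum_{i\ge l,\ j\ge0}\Big(\frac6{\sqrt\Delta}\Big)^{i+j}\le4\Big(\frac6{\sqrt\Delta}\Big)^l .\qquad∎$$
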